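\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\{0,1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\QLS}{\mathsf{Q\text{-}LS}}
\newcommand{\qsos}{\mathsf{Q\text{-}SOS}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\RW}{\mathsf{RW}}
\newcommand{\GIP}{\mathrm{GIP}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\sign}{sign}

\title{Genuine Lower Bounds for\\ Dynamic Semi-Algebraic Proof Systems for QBF}
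\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove exponential lower bounds for QBF refutations that reason with
polynomial inequalities of any constant degree, and superpolynomial lower bounds
when the degree is unrestricted. The refutations are dag-like, their coefficients
are arbitrary reals, and all propositional reasoning is free. The bounds cover
the Lov\'asz--Schrijver systems with universal reduction, and extend to lines
that are threshold circuits with $N^{1-\varepsilon}$ gates, where $N$ is the size
of the formula. Earlier genuine lower bounds for semi-algebraic reasoning needed
linear inequalities or static proofs. We also obtain a degree hierarchy with
exponential gaps, and show that a genuine bound beyond quasi-polynomial in
unrestricted degree would separate $\PSPACE$ from $\ACC$.
\end{abstract}

\section{Introduction}

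Semi-algebraic proofs come in two forms. A \emph{static} proof, as in
Sherali--Adams or Sum-of-Squares, is a single identity. A \emph{dynamic} proof
derives polynomial inequalities one after another and may reuse each of them. The
Lov\'asz--Schrijver systems $\LS^d$ are the standard dynamic examples. In
constant degree they already have short refutations of the Tseitin and
clique--colouring formulas \cite{GHP02}.

A line-based propositional system becomes a system for quantified Boolean
formulas (QBF) on adding the $\forall$-reduction rule \cite{BBCP20}. The lower
bounds of interest are then the \emph{genuine} ones, which persist when
propositional inference is free \cite{BHP20}. They are known for the QBF versions
of Resolution, Cutting Planes, Polynomial Calculus and $\AC[p]$-Frege
\cite{BCMS18,BBH19,BBCP20,BHKS24}. Beyersdorff, Bonacina, Kasche, Mahajan and
Spachmann \cite{BBK25} added the static semi-algebraic systems. They defined
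$\qsos$, proved genuine exponential lower bounds for it, and showed that
$\mathsf{TC}^0$-Frege with $\forall$-reduction simulates it in the genuine
measure. Dynamic semi-algebraic proofs lie between these two systems. To our
knowledge no genuine superpolynomial lower bound was known for them, even in
degree two.

The existing methods meet specific obstacles here. The two formula families shown
hard in \cite{BBK25} become easy in degree two (Proposition~\ref{prop:easy}). One
of them has exponential cost, so the size--cost--capacity method \cite{BBH19}
cannot give a bound from cost alone. Strategy extraction yields decision lists of
quadratic threshold functions. These include decision lists of exact linear
threshold functions, for which Podolskii and Prior \cite{PP26} report that no
strong lower bounds are known. Propositional lower bounds do not help either,
since propositional reasoning is free in our model. Such bounds are known for
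tree-like proofs with polynomial inequalities (see \cite{BPS07,dREGR26}). A
dag-like bound for Lov\'asz--Schrijver with squares has been announced
\cite{She26}, which we have not verified and do not use.

In this work we prove genuine lower bounds for dynamic semi-algebraic proofs of
every degree. Table~\ref{tab} lists them. They hold for explicit formulas with
prefix $\exists\forall\exists$, and they restrict only the lines to which
$\forall$-reduction is applied. The last row covers, in one statement, $\qsos$,
Cutting Planes, Polynomial Calculus over $\mathbb Q$, bounded-depth Frege, and
Lov\'asz--Schrijver with squares and products in unbounded degree.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Premises of $\forall$-reductions & Lower bound & \\ \hline
inequalities of constant degree $d$ & $2^{\Omega(N^{1/(d+3)})}$ steps
  & Cor.~\ref{cor:const}\\
$N^{1-\varepsilon}$ threshold gates over degree-$d$ monomials
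  & $2^{N^{\Omega(\varepsilon/d)}}$ steps & Cor.~\ref{cor:const}\\
inequalities of any degree & size $N^{\Omega(\log N/\log\log N)}$
  & Cor.~\ref{cor:any}\\
$N^{1-\varepsilon}$ threshold gates over $\AC$ circuits
  & size $N^{\Omega(\log N/\log\log N)}$ & Cor.~\ref{cor:any}\\ \hline
\end{tabular}
\caption{Genuine lower bounds for QBFs of size $N$. The threshold gates have
arbitrary real weights and may be nested to any depth.}\label{tab}
\end{table}

The bound in unrestricted degree is only quasi-polynomial, and there is a reason
for this. Any genuine bound exceeding $2^{(\log N)^{O(1)}}$ would prove
$\PSPACE\not\subseteq\ACC$ (Theorem~\ref{thm:barrier}). The formulas that are
hard in degree $d$ have short $\LS^{2d+4}$ refutations with $\forall$-reduction,
so the degree hierarchy has exponential gaps (Corollary~\ref{cor:hier}).

Our method avoids decision lists by using many universal variables. Suppose the
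only winning reply to the existential move $\alpha$ is a long string $F(\alpha)$.
Then some line of the refutation must be falsified, at $\alpha$, by $F(\alpha)$
and by no other reply. This step is round-based strategy extraction
\cite{GVB11,BBH19}. In \cite{BBH19} one then counts the replies that a line can
give. A quadratic line can give exponentially many, so we bound instead the
\emph{probability that its reply is correct}. At first sight this means
controlling exponentially many inequalities at once, one for each reply. But a
polynomial of low degree in the universal variables ranges over a space of small
dimension. That space splits into few simplicial cones, and each cone fixes the
reply and is described by few inequalities. A correlation bound then shows that a
line is right about as often as a blind guess (Theorem~\ref{thm:iso}).

The individual tools are classical, and what is new is their use to bound this
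probability. Triangulated hyperplane arrangements come from point location
\cite{Mei93}. The correlation bound is due to Babai, Nisan and Szegedy
\cite{BNS92} (see also \cite{VW08}), and was applied to threshold gates by Nisan
\cite{Nis93}. Removing the degree restriction with a layer of parities and a
random restriction follows Razborov and Wigderson \cite{RW93} and Viola
\cite{Vio07}.

\paragraph{Structure of the paper.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:sys} defines the systems
and gives first upper bounds. Section~\ref{sec:iso} develops the lower bound
method, which Section~\ref{sec:const} applies in constant degree and
Section~\ref{sec:any} in unbounded degree. Section~\ref{sec:sim} contains
simulations and the degree hierarchy, and Section~\ref{sec:con} lists open
problems.

\section{Preliminaries}\label{sec:pre}

Logarithms are to base two, $e(\theta)=\exp(2\pi i\theta)$, and $[A]$ is the
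$0/1$ indicator of a condition $A$. Probabilities are over uniform assignments
unless stated otherwise.

\paragraph{QBF preliminaries.}
A QBF $\mathcal Q.\varphi$ has a CNF matrix $\varphi$ and a prefix $\mathcal Q$
that orders the variables from left to right. Its size is the number of literal
occurrences. It is true if the existential player can force $\varphi$ to be
satisfied when the two players assign their variables in this order.

\paragraph{Semi-algebraic proof systems.}
Polynomials have real coefficients and are evaluated on $0/1$ assignments. A
literal is $v$ or $1-v$. When counting monomials we allow any product of literals
as a monomial, which corresponds to the twin variables of \cite{BBK25}.

A $\qsos$ refutation \cite{BBK25} is an identity
$r+\sum_u q_u(1-2u)+q+1=0$. Here $r$ lies in the ideal of the clause and Boolean
axioms, $q$ is a sum of squares, $u$ ranges over the universal variables, and
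$q_u$ contains only variables left of $u$. Its Q-size is the number of monomials
in the $q_u$.

The lines of $\LS^d$ \cite{GHP02} are inequalities $p\ge0$ of degree at most $d$.
The axioms are $v\ge0$, $1-v\ge0$, $\pm(v^2-v)\ge0$, and $\sum_{\ell\in C}\ell-1\ge0$
for each clause $C$. The rules are non-negative linear combination and
multiplication by a literal. A refutation derives $-1\ge0$. Stronger variants
admit squares as axioms, products of arbitrary lines, or unbounded degree.

\paragraph{Circuits.}
We quote two results. A $\delta$-random restriction independently leaves each
variable free with probability $\delta$, and otherwise gives it a uniform value.

\begin{fact}[switching lemma {\cite{Has86}, \cite[Section 4.4]{OD14}}]\label{f:sw}
Under a $\delta$-random restriction, a CNF or DNF of width at most $w$ has
decision tree depth at least $t$ with probability at most $(5\delta w)^t$.
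\end{fact}

\begin{fact}[\cite{Yao90,BT94}]\label{f:acc}
For every depth and modulus there is a constant $c$ such that every $\ACC$
circuit of that depth and modulus and of size $s\ge4$ (inputs included) computes
a function $\theta(P(v))$. Here $\theta:\Z\to\B$, and $P$ is a polynomial with
integer coefficients whose absolute values sum to at most $2^{(\log s)^c}$.
\end{fact}

\section{Dynamic semi-algebraic systems for QBFs}\label{sec:sys}

We use the semantic model of \cite{BBH19,BHP20}. A \emph{line} is a
representation of a Boolean function of the variables of the QBF.

\begin{defi}[semantic refutation]
A \emph{semantic refutation} of $\mathcal Q.\varphi$ is a sequence of lines
$L_1,\dots,L_s$ in which $L_s$ is identically false and each $L_i$ arises by one
of two rules.
\begin{description}
\item[Inference.] Every assignment satisfying $\varphi,L_1,\dots,L_{i-1}$
satisfies $L_i$.
\item[$\forall$-reduction.] $L_i=L_j|_\beta$ for some $j<i$, where $\beta$ assigns
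one or more universal variables, all right of every existential variable of
$L_j$.
\end{description}
The premises of $\forall$-reductions are the \emph{reduced lines}. The
\emph{Q-size} is the sum of the sizes of the premises over all
$\forall$-reductions.
\end{defi}

The rules are sound, because by induction every line holds on every play of a
winning existential strategy. We write $\QLS^d$ for $\LS^d$ with
$\forall$-reduction. Its refutations, and those of all the stronger variants, are
semantic refutations. In our upper bounds each reduction assigns only the
rightmost variable of its premise, so they hold under the usual stricter rule.

\begin{defi}[threshold lines]
A \emph{$(d,g)$-line} is an arbitrary Boolean function of at most $g$ gates
$y_1,y_2,\dots$, where
\[
 y_j=\Big[\,p_j+\sum_{i<j}w_{ij}\,y_i\ge0\,\Big],
\]
the $w_{ij}$ are reals, and $p_j$ is a polynomial of degree at most $d$. In an
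\emph{$(\AC_h,g)$-line}, each $p_j$ is instead a real affine combination of
outputs of circuits with NOT gates and at most $h$ layers of unbounded fan-in AND
and OR gates. The size of an $(\AC_h,g)$-line is its number of threshold, AND and
OR gates.
\end{defi}

An inequality of degree $d$ is a $(d,1)$-line. The size of an inequality is its
number $s\ge1$ of monomials. Whatever its degree, it is an $(\AC_1,1)$-line of
size at most $s+1$.

Degree two is enough to refute both families that need exponential Q-size in
$\qsos$ \cite[Corollary 4.4 and Theorem 5.3]{BBK25}. The formula
$\mathsf{Equality}_n$ has prefix $\exists x_1\cdots x_n\forall u_1\cdots u_n\exists t$,
and its matrix implies $x\ne u$. The formula $\mathsf{Parity}_n$ has prefix
$\exists x_1\cdots x_n\forall u\exists t$, and its matrix implies
$u\neq x_1\oplus\dots\oplus x_n$.

\begin{prop}\label{prop:easy}
$\mathsf{Equality}_n$ and $\mathsf{Parity}_n$ have semantic refutations by
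quadratic inequalities with $O(n)$ reductions.
\end{prop}
\begin{proof}
For $\mathsf{Equality}_n$, let $L_j$ be $\sum_{i\le j}(x_i-u_i)^2\ge1$. The matrix
implies $L_n$, the two reductions of $u_j$ in $L_j$ together imply $L_{j-1}$, and
$L_0$ is false. For $\mathsf{Parity}_n$, take $0\le k\le n$ and $b=k\bmod2$. The
matrix implies $(\sum_i x_i-k)^2+(u-b)^2\ge1$. Reducing with $u=b$ gives
$\sum_ix_i\ne k$, and these $n+1$ lines are contradictory.
\end{proof}

\section{Lower bounds via isolation}\label{sec:iso}

\begin{defi}[encoding and isolation]
Let $F:\B^\nu\to\B^\mu$ with $\nu,\mu\ge1$. A QBF
$\exists x\,\forall u\,\exists t.\varphi$ \emph{encodes} $F$ if
$\varphi(\alpha,\beta,t)$ is satisfiable exactly when $\beta\ne F(\alpha)$. A line
$L(x,u)$ \emph{isolates $\beta$ at $\alpha$} if $\beta$ is the only assignment to
$u$ that falsifies $L(\alpha,u)$.
\end{defi}

Such a QBF is false, and $F$ is its only countermodel. The next lemma is the form
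of round-based strategy extraction \cite{GVB11,BBH19} that we need.

\begin{lem}\label{lem:cover}
In a semantic refutation of a QBF encoding $F$, for every $\alpha$ some reduced
line isolates $F(\alpha)$ at $\alpha$.
\end{lem}
\begin{proof}
Reduced lines contain no $t$-variables. Call a reduced line $L$ \emph{active} if
some $\beta$ falsifies $L(\alpha,u)$. Let $L_j$ be the first active reduced line,
or the last line of the refutation if there is none.

Take any $\beta\ne F(\alpha)$, and choose $\gamma$ so that $(\alpha,\beta,\gamma)$
satisfies $\varphi$. By induction this assignment satisfies $L_1,\dots,L_j$. For
an inference this is immediate. The premise of a reduction precedes $L_j$, so it
is not active and holds at $\alpha$ for every value of $u$. Hence the conclusion
holds as well.

Thus $L_j$ is not identically false, so an active line exists and $L_j$ is the
first one. It is falsified at $\alpha$ by some assignment, and by no
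$\beta\ne F(\alpha)$.
\end{proof}

It remains to show that one line serves few $\alpha$. We measure the hardness of
$F$ as follows.

\begin{defi}[bias]
For a finite abelian group $G$ and $f:\B^\nu\to G$, let $\bias_d(f)$ be the
supremum of $|\E_\alpha\,\chi(f(\alpha))\,e(q(\alpha))|$ over all non-trivial
characters $\chi$ of $G$ and all real polynomials $q$ of degree at most $d$.
\end{defi}

\begin{thm}[isolation bound]\label{thm:iso}
Let $F:\B^\nu\to\B^\mu$, and let $\tau$ be any map from $\B^\mu$ to a finite
abelian group $G$. Let $d\ge1$ and $D=(\mu+1)^d+1$. Every $(d,g)$-line $L(x,u)$
satisfies
\[
 \Pr_\alpha\big[L\text{ isolates }F(\alpha)\text{ at }\alpha\big]
 \le\frac1{|G|}+\big(5\cdot2^\mu(\nu+1)^d\big)^{2gD}\,\bias_d(\tau\circ F).
\]
\end{thm}

The exponent is polynomial in $\mu$ for constant $d$, although there are $2^\mu$
replies. The proof uses two lemmas. The first is a barycentric subdivision of a
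hyperplane arrangement.

\begin{lem}\label{lem:cells}
A subspace $V\subseteq\R^K$ of dimension at most $D$ can be partitioned into at
most $(2K+1)^{2D}$ cells with the following properties. The vector
$\sign(v)\in\{-,0,+\}^K$ is constant on each cell. Each cell is defined within
$V$ by at most $D$ conditions $\ell(v)>0$ or $\ell(v)=0$, with $\ell$ linear.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of sign vectors of elements of $V$. We first check that
$|\Sigma|\le(2K+1)^D$. Let $f(K,D)$ be the largest number of sign patterns of $K$
linear forms on a space of dimension at most $D$. The points with a given pattern
on the first $K-1$ forms make up a convex set. If the last form takes more than
one sign on this set, then the set meets its kernel, which is a proper subspace.
So $f(K,D)\le f(K-1,D)+2f(K-1,D-1)$. The bound follows by induction from
$f(0,D)=f(K,0)=1$.

Write $\sigma\succ\sigma'$ if $\sigma'$ arises from $\sigma$ by changing at least
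one non-zero entry to zero. For each non-zero $\sigma\in\Sigma$ fix
$r_\sigma\in V$ with sign vector $\sigma$. Each chain
$\sigma_1\succ\dots\succ\sigma_k$ of non-zero elements of $\Sigma$ defines a cell
\[
 \{\lambda_1r_{\sigma_1}+\dots+\lambda_kr_{\sigma_k}:\lambda_1,\dots,\lambda_k>0\},
\]
on which the sign vector is $\sigma_1$. The empty chain defines the cell $\{0\}$.

Every $v\in V$ has exactly one representation of this form, by induction on the
size of its support. Indeed, for $v\ne0$ we must take $\sigma_1=\sign(v)$. The
remainder $v-\lambda_1r_{\sigma_1}$ must have a sign vector $\prec\sigma_1$. This
happens exactly when $\lambda_1=\min\{v_j/(r_{\sigma_1})_j:v_j\ne0\}$, and then
the induction hypothesis applies to the remainder.

The vectors $r_{\sigma_1},\dots,r_{\sigma_k}$ have strictly decreasing supports,
so they are linearly independent. Extend them to a basis of $V$. In this basis
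the cell consists of the points whose first $k$ coordinates are positive and
whose other coordinates vanish.

To count the chains, let $V_i$ consist of the vectors of $V$ that vanish wherever
$\sigma_i$ does. Since $r_{\sigma_i}\in V_i$, the space $V_i$ determines the zero
set of $\sigma_i$, and $V_1\supsetneq\dots\supsetneq V_k\ne\{0\}$. So $\sigma_1$
and this flag determine the chain. Starting from $V$, we can pass through
$V_1,\dots,V_k$ by setting one coordinate at a time to zero, lowering the
dimension by one at each of fewer than $D$ steps. The flag is therefore described
by a sequence of $D$ coordinates (padded if necessary) and a subset of
$\{0,\dots,D-1\}$. This leaves at most $(2K+1)^D(2K)^D$ chains.
\end{proof}

The second lemma deals with arbitrary real coefficients. Its first step is the
usual bound on threshold weights \cite{Mur71}.

\begin{lem}\label{lem:fourier}
Let $q$ have degree at most $d$ in $\nu$ variables, with $d,\nu\ge1$. On $\B^\nu$,
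each of $[q>0]$ and $[q=0]$ equals a finite sum $\sum_\xi c_\xi\,e(q_\xi)$ with
$\deg q_\xi\le d$ and $\sum_\xi|c_\xi|\le2(\nu+1)^{2d}$.
\end{lem}
\begin{proof}
Let $T$ be the number of multilinear monomials of degree at most $d$ in the
variables, so that $2\le T\le(\nu+1)^d$. Consider the multilinear $q'$ of degree
at most $d$ such that, at every $\alpha$, the value $q'(\alpha)$ is at least $1$,
equal to $0$, or at most $-1$, according to the sign of $q(\alpha)$. Their
coefficient vectors form a non-empty polyhedron. It contains no line, because a
multilinear polynomial is determined by its values. So it has a vertex, which
solves a non-singular $T\times T$ system with entries in $\{0,\pm1\}$. By Cramer's
rule, a positive multiple of this vertex has integer entries of absolute value at
most $T!$. We may thus assume that $q$ takes integer values in $[-W,W]$, where
$W=T^{T+1}$.

Let $M=2W+1$, and let $I$ be $\{0\}$ or $\{1,\dots,W\}$. Fourier inversion modulo
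$M$ gives
\[
 [q\in I]=\sum_{|\xi|\le W}c_\xi\,e(\xi q/M),\qquad
 c_\xi=\frac1M\sum_{w\in I}e(-\xi w/M).
\]
For $I=\{0\}$ we have $\sum|c_\xi|=1$. Otherwise $|c_0|\le\frac12$, and
$|c_\xi|\le1/(M|\sin(\pi\xi/M)|)\le1/(2|\xi|)$ for $\xi\ne0$. Hence
$\sum|c_\xi|\le\frac32+\ln W\le\frac32+(T+1)(T-1)\le2T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Put $K=2^\mu$. By adding dummy gates, assume that $L$ has exactly $g$ gates. For
$j=0,\dots,g$ we construct a partition of $\B^\nu$ into at most $(2K+1)^{2jD}$
parts such that
\begin{enumerate}
\item on each part, the functions $\beta\mapsto y_i(\alpha,\beta)$ for $i\le j$ do
not depend on $\alpha$;
\item each part is defined by at most $jD$ conditions $q(\alpha)>0$ or
$q(\alpha)=0$ with $\deg q\le d$.
\end{enumerate}
For $j=0$ there is one part. Let $C$ be a part at stage $j-1$. For $\alpha\in C$,
the sum $\sum_{i<j}w_{ij}y_i(\alpha,\beta)$ is a fixed function $c(\beta)$. For
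all $\alpha\in\B^\nu$ define
\[
 v(\alpha)=\big(p_j(\alpha,\beta)+c(\beta)\big)_{\beta\in\B^\mu}\in\R^K .
\]
This vector lies in the space $V$ spanned by $c$ and the multilinear monomials in
$u$ of degree at most $d$, and $\dim V\le D$. Split $C$ according to the cell of
Lemma~\ref{lem:cells} that contains $v(\alpha)$. For $\alpha\in C$ the signs of
$v(\alpha)$ determine $y_j(\alpha,\cdot)$, which gives property 1. For linear
$\ell$, the function $\ell(v(\alpha))$ is a polynomial of degree at most $d$ in
$\alpha$, which gives property 2.

Now let $C$ be a part at stage $g$. Multiplying the expansions from
Lemma~\ref{lem:fourier}, we write $[\alpha\in C]$ as a combination of functions
$e(q(\alpha))$ with $\deg q\le d$. The absolute values of the coefficients sum to
at most $A=(2(\nu+1)^{2d})^{gD}$. By property 1, either $L$ isolates nothing on
$C$, or it isolates the same $\beta_C$ at every $\alpha\in C$. In the second case,
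summing over the characters $\chi$ of $G$,
\begin{align*}
 \Pr[\alpha\in C,\ F(\alpha)=\beta_C]
 &\le\Pr[\alpha\in C,\ \tau(F(\alpha))=\tau(\beta_C)]\\
 &=\frac1{|G|}\sum_\chi\overline{\chi(\tau(\beta_C))}\;
   \E_\alpha\big([\alpha\in C]\,\chi(\tau(F(\alpha)))\big)\\
 &\le\frac{\Pr[\alpha\in C]}{|G|}+A\cdot\bias_d(\tau\circ F).
\end{align*}
Sum over the parts. The first terms add up to at most $1/|G|$, as the parts are
disjoint. For the second terms, use that there are at most $(2K+1)^{2gD}$ parts
and that $2(2K+1)^2\le25K^2$.
\end{proof}

\section{Exponential lower bounds in constant degree}\label{sec:const}

Our formulas claim that some sum of products differs from every number.

\begin{defi}[$\SP_{d,m,n}$]
Let $d,m\ge1$, let $n$ be a power of two, and let $\mu=m+\log n$. Put
\[
 S(a,x)=\sum_{j=1}^n\Big(\sum_{r=0}^{m-1}2^ra_{j,r}\Big)x_{j,1}\cdots x_{j,d},
\]
an integer in $[0,2^\mu)$. The formula $\SP_{d,m,n}$ has prefix
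$\exists a,x\ \forall u_{\mu-1}\cdots\forall u_0\ \exists t$, where $t$ consists of
the gate variables of the following circuit.
\begin{itemize}
\item AND gates compute the products $a_{j,r}x_{j,1}\cdots x_{j,d}$.
\item A balanced tree of ripple-carry adders, built from half and full adders,
computes the bits $s_0,\dots,s_{\mu-1}$ of $S$.
\item With $\eta_\mu=1$, gates
$\eta_r\leftrightarrow\eta_{r+1}\wedge(s_r\leftrightarrow u_r)$ compare $s$ with
$u$.
\end{itemize}
The matrix consists of the unit clause $\neg\eta_0$ and, for each gate or half or
full adder, the clauses on its inputs and outputs that define it.
\end{defi}

The formula encodes the binary expansion of $S$. For fixed $d$ its size is
$N=\Theta(nm)$.

\begin{thm}\label{thm:const}
Fix $d\ge1$. Let $m$ be sufficiently large, $g\ge1$, and
$g\,m^{d+2}\le n\le2^m$. Every semantic refutation of $\SP_{d,m,n}$ whose reduced
lines are $(d,g)$-lines has at least $2^{m-1}$ reductions.
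\end{thm}

We need the correlation bound of \cite{BNS92} for the generalised inner product
$\GIP_{n,d}(z)=\bigoplus_{j=1}^nz_{j,0}z_{j,1}\cdots z_{j,d}$. We recall its short
proof.

\begin{lem}\label{lem:gip}
If $\deg q\le d$, then
$|\E_z(-1)^{\GIP_{n,d}(z)}e(q(z))|\le\exp(-n/2^{2d+1})$.
\end{lem}
\begin{proof}
Let $f=(-1)^{\GIP_{n,d}}e(q)$, and group the variables into the $d+1$ blocks
$(z_{j,l})_{j\le n}$, for $l=0,\dots,d$. Take independent $z^0,z^1$. For
$\omega\in\B^{d+1}$ let $z^\omega$ take block $l$ from $z^{\omega_l}$. One
application of Cauchy--Schwarz per block gives
\[
 |\E f|^{2^{d+1}}\le\E_{z^0,z^1}\prod_{\omega}\mathcal C^{|\omega|}f(z^\omega),
\]
where $\mathcal C$ is complex conjugation. Every monomial of $q$ misses a block,
so $\sum_\omega(-1)^{|\omega|}q(z^\omega)=0$. The product therefore equals
$(-1)^{\GIP_{n,d}(z^0\oplus z^1)}$, whose expectation is
$(1-2^{-d})^n\le\exp(-n/2^d)$.
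\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $F$ be the binary expansion of $S$, let $G=\Z/2^m\Z$, and let $\tau$ reduce a
binary number modulo $2^m$. A non-trivial character has the form
$\chi(s)=e(ks/2^m)$ with $0<k<2^m$. Choose $r<m$ with
$k2^r\equiv2^{m-1}\pmod{2^m}$, and fix all $a_{j,r'}$ with $r'\ne r$. Then
\[
 \chi(S)=(-1)^{\sum_ja_{j,r}x_{j,1}\cdots x_{j,d}}\;e(q'(x))
\]
for a polynomial $q'$ of degree at most $d$. Lemma~\ref{lem:gip} and averaging
over the fixed variables give $\bias_d(\tau\circ F)\le\exp(-n/2^{2d+1})$.

Apply Theorem~\ref{thm:iso} with $\mu\le2m$ and $\nu=n(m+d)$. We have $D=O(m^d)$
and $\log(5\cdot2^\mu(\nu+1)^d)=O(m)$, with constants depending only on $d$. So
the factor in front of the bias is $\exp(O(gm^{d+1}))=\exp(O(n/m))$. For large $m$
the second term in Theorem~\ref{thm:iso} is at most
$\exp(-n/2^{2d+2})\le2^{-m}$. Each reduced line thus isolates $F(\alpha)$ for at
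most a $2^{1-m}$ fraction of all $\alpha$. By Lemma~\ref{lem:cover} there are at
least $2^{m-1}$ reduced lines.
\end{proof}

\begin{cor}\label{cor:const}
Fix $d\ge1$ and $0<\varepsilon<1$. There are explicit false QBFs of size $N$ whose
semantic refutations need
\begin{enumerate}
\item $2^{\Omega(N^{1/(d+3)})}$ reductions, if the reduced lines are inequalities
of degree at most $d$;
\item $2^{N^{\Omega(\varepsilon/d)}}$ reductions, if the reduced lines are
$(d,N^{1-\varepsilon})$-lines.
\end{enumerate}
\end{cor}
\begin{proof}
Let $n$ be the least power of two with $n\ge m^c$, so that $N=\Theta(m^{c+1})$.
For the first claim take $c=d+2$ and $g=1$. For the second take
$c=\lceil(d+3)/\varepsilon\rceil$. Then $(c+1)(1-\varepsilon)<c-d-2$, so
$N^{1-\varepsilon}m^{d+2}\le n$ for large $m$.
\end{proof}

\begin{rem}[on the number of gates]
For these formulas $N^{1-\varepsilon}$ cannot be replaced by $O(N)$. The
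statement that $u$ and $S$ differ in some position $r\ge i$ is a $(1,O(N))$-line.
These lines give a refutation with $2\mu$ reductions, as in
Proposition~\ref{prop:easy}.
\end{rem}

\section{Lower bounds in unbounded degree}\label{sec:any}

A random restriction lowers the degree of sparse polynomials. Here it has to act
on the universal variables too, and must remain consistent with the countermodel.
We arrange this by taking many independent copies of the function of \cite{RW93},
one for each universal variable.

\begin{defi}[$\RW_{c,k}$]
Fix an integer $c\ge1$. For large $k$ put $n=k^{c+1}$ and
$d=\lfloor\log k/(10\log\log k)\rfloor$. For $1\le i\le k$, $1\le j\le n$ and
$0\le l\le d$, let $z_{i,j,l}$ be the parity of its own \emph{block} of $k$
variables from $x$. Let $F_i(x)=\GIP_{n,d}(z_i)$. The formula $\RW_{c,k}$ is
$\exists x\,\forall u_1\cdots u_k\,\exists t.\varphi$, where $\varphi$ is the
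Tseitin encoding of the natural fan-in two circuit for $u\ne F(x)$.
\end{defi}

This formula encodes $F$ and has size $N=\Theta(k^{c+3}d)$.

\begin{thm}\label{thm:any}
Fix $c,h\ge1$ and let $k$ be sufficiently large. Every semantic refutation of
$\RW_{c,k}$ whose reduced lines are $(\AC_h,k^c)$-lines has Q-size at least
$k^{d/(5h)}$.
\end{thm}
\begin{proof}
Suppose that the Q-size is $s<k^{d/(5h)}$. Put $\delta=k^{-1/(2h)}$ and
$m=\lfloor\log^2k\rfloor$. Apply $h$ successive $\delta$-random restrictions to the
variables $x$ and $u$, so that each stays free with probability $k^{-1/2}$. We
claim that with probability $1-o(1)$:
\begin{enumerate}
\item every AND and OR gate of every reduced line has a decision tree of depth at
most $d$;
\item every block contains a free variable;
\item at least $m$ of the $u_i$ are free.
\end{enumerate}
For the first item, suppose that after round $r-1$ all gates in the first $r-1$
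layers have such trees. Each gate in layer $r$ is then a CNF or DNF of width at
most $d$. By Fact~\ref{f:sw} it fails in round $r$ with probability at most
$(5\delta d)^d\le k^{-d/(4h)}$. There are at most $s$ gates in total, and
$sk^{-d/(4h)}=o(1)$. The second item fails with probability at most
$kn(d+1)\exp(-\sqrt k)$. The third follows from Chebyshev's inequality, since the
expected number of free $u_i$ is $\sqrt k$.

Fix such a restriction and extend it as follows. Choose a set $I$ of $m$ indices
with $u_i$ free, and give values to all other $u_i$. For $i\notin I$, assign the
remaining variables of copy $i$ so that $F_i$ equals the value of $u_i$. This is
possible by the second item. For $i\in I$, assign all but one variable in each
block. Each $z_{i,j,l}$ with $i\in I$ is now a literal, and we use these
$\nu=mn(d+1)$ literals as our variables.

A decision tree of depth $d$ computes a polynomial of degree at most $d$. So each
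reduced line $L$ has become a $(d,k^c)$-line $L'$ in $z$ and $(u_i)_{i\in I}$. Let
$F'(z)=(\GIP_{n,d}(z_i))_{i\in I}$. For each $z$, with corresponding full
assignment $\alpha$ to $x$, the string $F(\alpha)$ agrees with the values given to
the $u_i$ outside $I$. Hence if $L$ isolates $F(\alpha)$ at $\alpha$, then $L'$
isolates $F'(z)$ at $z$. By Lemma~\ref{lem:cover}, every $z$ is served in this way
by one of at most $s$ lines $L'$.

Apply Theorem~\ref{thm:iso} to $F'$ with $G=(\Z/2\Z)^m$ and $\tau$ the identity.
A non-trivial character involves some copy $i$. Fixing the other copies and using
Lemma~\ref{lem:gip} gives
\[
 \bias_d(F')\le\exp(-n/2^{2d+1})=\exp(-k^{c+1-o(1)}).
\]
We have $D\le(2\log^2k)^d+1\le k^{1/5+o(1)}$ and
$\log(5\cdot2^m(\nu+1)^d)=O(\log^2k)$. The factor in front of the bias is
therefore at most $\exp(k^{c+1/5+o(1)})$. So each $L'$ serves at most a $2^{1-m}$
fraction of all $z$, and $s\ge2^{m-1}>k^{d/(5h)}$. This is a contradiction.
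\end{proof}

\begin{cor}\label{cor:any}
For every $0<\varepsilon<1$ there is an explicit family of false QBFs of size $N$
such that, for every constant $h$, semantic refutations whose reduced lines are
$(\AC_h,N^{1-\varepsilon})$-lines have Q-size $N^{\Omega(\log N/\log\log N)}$. In
particular this bound holds for polynomial inequalities of arbitrary degree.
\end{cor}
\begin{proof}
Choose $c$ with $c>(c+3)(1-\varepsilon)$. Then $k^c\ge N^{1-\varepsilon}$ for
large $k$, and $\log k=\Theta(\log N)$.
\end{proof}

The exponent here is polylogarithmic in $N$. The next theorem shows that going
beyond all such exponents, for any family of QBFs, would settle an open problem in
circuit complexity.

\begin{thm}\label{thm:barrier}
If $\PSPACE$ is contained in non-uniform $\ACC$, then every false QBF of size $N$
has a semantic refutation by polynomial inequalities of Q-size
$2^{(\log N)^{O(1)}}$.
\end{thm}
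\begin{proof}
Let $v_1,\dots,v_\nu$ be the variables in prefix order. Let $f_j(v_1,\dots,v_j)$ be
the truth value of the formula that remains once these variables are assigned, so
that $f_\nu=\varphi$ and $f_0=0$. Computing this value from the formula and the
assignment is a problem in $\PSPACE$. By the assumption and Fact~\ref{f:acc}, we
have $f_j=\theta_j(P_j)$, where the absolute values of the integer coefficients of
$P_j$ sum to at most $W=2^{(\log N)^{O(1)}}$. Thus $f_j$ is equivalent to the set
$\mathcal L_j$ of inequalities
\[
 (P_j-w)^2\ge1\qquad(w\in\Z,\ |w|\le W,\ \theta_j(w)=0).
\]
The matrix implies $\mathcal L_\nu$. If $v_j$ is existential, then $\mathcal L_j$
implies $\mathcal L_{j-1}$. If $v_j$ is universal, then the reductions of the lines
of $\mathcal L_j$ by $v_j=0$ and $v_j=1$ together imply $\mathcal L_{j-1}$.
Finally, $\mathcal L_0$ is unsatisfiable. There are $O(NW)$ reductions, each with
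a premise of $O(W^2)$ monomials.
\end{proof}

\section{Simulations}\label{sec:sim}

Refutations in QU-Resolution, and in Cutting Planes, Polynomial Calculus over
$\mathbb Q$ and bounded-depth Frege with $\forall$-reduction, are directly semantic
refutations with $(\AC_h,2)$-lines for a constant $h$. The static systems are
covered as well.

\begin{thm}\label{thm:sos}
A $\qsos$ refutation of Q-size $s$ yields a semantic refutation by polynomial
inequalities of Q-size $O(s^2)$. Conversely, $\qsos$ does not polynomially
simulate such refutations with respect to Q-size, even in degree two.
\end{thm}
\begin{proof}
Let $u_1,\dots,u_k$ be the universal variables with $q_u\ne0$, from left to right,
so that $k\le s$. Put $R_j=\sum_{i\le j}q_{u_i}(2u_i-1)-1$. The $\qsos$ identity
shows that the matrix implies $R_k\ge0$. No variable of $R_j$ is right of $u_j$,
and the average of its two reductions on $u_j$ is $R_{j-1}$. We reach
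$R_0=-1\ge0$ after $2k$ reductions on lines with $O(s)$ monomials. The second
claim follows from Proposition~\ref{prop:easy} and \cite[Theorem 5.3]{BBK25}.
\end{proof}

We now show that raising the degree makes our hard formulas easy, without any use
of semantic inference.

\begin{thm}\label{thm:upper}
For fixed $d\ge1$, the formulas $\SP_{d,m,n}$ have $\QLS^{2d+4}$ refutations of
polynomial size, counting the bits of the coefficients.
\end{thm}
\begin{proof}
Deriving an equation $p=0$ means deriving both $p\ge0$ and $-p\ge0$. Equations can
be multiplied by arbitrary polynomials, within the degree bound.

Suppose a multilinear equation in $b$ variables follows from clauses on those
variables. Then it can be derived in degree $b+1$, with a number of steps
depending only on $b$. To see this, write the polynomial as a combination of the
indicator products of the assignments that falsify a clause. Multiplying the
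falsified clause by such a product shows, modulo the Boolean axioms, that the
product is $0$.

In degree $\max(d+3,6)\le2d+4$ we thus obtain the arithmetic equations of all AND
gates and adders. A linear combination of them is $S=\sum_r2^rs_r$. With
$P_r=\eta_{r+1}s_r(1-u_r)$ and $M_r=\eta_{r+1}(1-s_r)u_r$, we also obtain
\[
 \eta_0=0,\qquad\eta_{r+1}-\eta_r=P_r+M_r,\qquad
 \eta_r(s_r-u_r)=0,\qquad\eta_r(1-\eta_{r+1})=0.
\]
The last two families give $\eta_r(s_k-u_k)=0$ for all $k\ge r$, by downward
induction on $r$ in degree three. Define
\[
 Y_i=\sum_{r<\mu}2^rs_r-\sum_{r\ge i}2^ru_r,\qquad
 \Lambda_i=Y_i(Y_i-2^i+1)-1 .
\]
Let $\Lambda_i^*$ be $\Lambda_i$ with $S$ in place of $\sum_r2^rs_r$. The equation
$\Lambda_i^*=\Lambda_i$ is a multiple of $S=\sum_r2^rs_r$ and has degree at most
$2d+2$. The same holds after substituting a value for $u_i$. For
$i=0,\dots,\mu-1$ we derive $\eta_{i+1}=0$ from $\eta_i=0$ in two steps. Since
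$\eta_\mu=1$, this gives a refutation.

\smallskip\noindent\emph{Step 1: deriving $\Lambda_i\ge0$.}
From $\eta_i=0$ we get $\sum_{r\ge i}(P_r+M_r)=1$. For $r\ge i$ put
\[
 A=\sum_{k<r}2^ks_k+\sum_{i\le k<r}2^k(1-u_k),\qquad
 B=\sum_{k<r}2^k(1-s_k)+\sum_{i\le k<r}2^ku_k .
\]
The equations above yield $P_rY_i=P_r(2^i+A)$ and $M_rY_i=-M_r(1+B)$. Hence, in
degree five,
\[
 P_r\Lambda_i=P_r\big((2^i+A)(1+A)-1\big),\qquad
 M_r\Lambda_i=M_r\big((2^i+B)(1+B)-1\big).
\]
Both right-hand sides are non-negative combinations of products of at most five
literals. Summing over $r$ gives $\Lambda_i\ge0$.

\smallskip\noindent\emph{Step 2: reducing $u_i$.}
No variable of $\Lambda_i^*$ is right of $u_i$. We pass to $\Lambda_i^*\ge0$,
reduce with $u_i=b$ for $b=0,1$, and pass back to $\Lambda_i|_{u_i=b}\ge0$.
Multiply this by $R_b$, where $R_1=\eta_{i+1}s_i$ and $R_0=\eta_{i+1}(1-s_i)$. Put
$H=\sum_{k<i}2^ks_k$ and $H'=2^i-1-H=\sum_{k<i}2^k(1-s_k)$. The equations give
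$R_b\cdot Y_i|_{u_i=b}=R_bH$, so we obtain $R_b(-HH'-1)\ge0$. Adding
$R_bHH'\ge0$ gives $-R_b\ge0$. The sum over $b$ is $-\eta_{i+1}\ge0$.

\smallskip
All lines have polynomially many monomials and coefficients of $O(\mu)$ bits, and
there are polynomially many lines.
\end{proof}

Together with Corollary~\ref{cor:const}, this gives the hierarchy.

\begin{cor}\label{cor:hier}
For every $d\ge1$, the system $\QLS^{2d+4}$ is exponentially stronger than
$\QLS^d$. The separation persists if the latter is given squares, products, and
free propositional reasoning.
\end{cor}

\section{Conclusion}\label{sec:con}

We have shown that no QBF system is polynomially bounded if it handles universal
quantifiers by $\forall$-reduction on explicitly written polynomial inequalities.
This holds whatever sound propositional rules and whatever degree it uses.
Several questions remain.

Our exponent in constant degree decreases with $d$, because the dimension $D$ in
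Theorem~\ref{thm:iso} grows with $d$. Is there a bound $2^{\Omega(N)}$ for each
fixed $d$? The same dimension causes the $\log\log N$ loss in
Corollary~\ref{cor:any}. Theorem~\ref{thm:barrier} is no obstacle to reaching
$N^{\Omega(\log N)}$.

The method needs many universal variables, and it gives no lower bound for
decision lists of polynomial threshold functions. Is there a formula with a single
universal variable that is genuinely hard in degree two?

Finally, a step towards $\mathsf{TC}^0$-Frege with $\forall$-reduction would be to
handle lines that are disjunctions of arbitrarily many inequalities. Our bounds
allow $N^{1-\varepsilon}$ disjuncts.

\end{document}
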